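\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sK}{{\mathcal{K}}}
\newcommand{\sM}{{\mathcal{M}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Modulus uniqueness and Levi-flat hypersurfaces]{Levi-flat
hypersurfaces are the only obstruction to modulus uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

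\begin{document}

\begin{abstract}
We prove that holomorphic germs are determined, up to a constant factor, by
their modulus on a real-analytic generic submanifold if and only if the
submanifold lies in no possibly singular Levi-flat hypersurface.  The
previously known sufficient condition, almost minimality, is not necessary.
We also characterize the points of a generic submanifold of codimension two
at which the infinitesimal CR automorphisms form a finite dimensional space,
and we show that this characterization fails in large codimension.
\end{abstract}

\maketitle

\section{Introduction}

A real submanifold $M \subset \C^N$ is \emph{generic} if each of its tangent
spaces spans $\C^N$ over $\C$.  A holomorphic function is determined by its
values on such a submanifold, and one can ask whether the absolute values
suffice.  Following Lebl~\cite{Lebl07}, we say that $M$ has the
\emph{modulus uniqueness property} at $p \in M$ if any two holomorphic germs
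$f,g$ at $p$ with $\abs{f}=\abs{g}$ on $M$ differ by a constant factor of
modulus one.  Throughout, $M$ is real-analytic, connected, and of positive
codimension.

If $M$ is minimal at some point, then the property holds at every point.  If
$M$ is nowhere minimal, then it fails wherever the CR orbits have maximal
dimension, since near such points $M$ lies in $\{\Im z_1=0\}$ in suitable
coordinates; see~\cite{BER98}.  The problem is to decide what happens at
the remaining points, where the foliation by CR orbits is singular.  Both
answers occur there.  For instance, the submanifold
\[
w_1=\bar w_1e^{i\abs{z}^2}, \qquad w_2=\bar w_2e^{i\lambda\abs{z}^2}
\]
of $\C^3$ has the property at the origin exactly when the real number
$\lambda$ is irrational.

By a \emph{hypervariety} we mean a real-analytic subvariety $H$ of dimension
$2N-1$ of an open subset of $\C^N$.  We write $H^*$ for its smooth part of
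dimension $2N-1$, and call $H$ \emph{Levi-flat} when the Levi-form of $H^*$
is zero.  Lebl~\cite{Lebl07} gave one necessary and one sufficient condition
for modulus uniqueness.  It is necessary that the germ $(M,p)$ not lie in
$\overline{H^*}$ for any Levi-flat hypervariety $H$.  It is sufficient that
$M$ be \emph{almost minimal} at $p$: every connected neighborhood $U$ of $p$
contains a local CR orbit that lies in no proper complex subvariety of $U$.
He resolved the question for real-algebraic submanifolds of codimension two.
To our knowledge it has remained open whether either condition
characterizes the property in general.  Our main result is that the first
one does.

\begin{thm} \label{mainthm}
Let $M \subset \C^N$ be a real-analytic generic submanifold and let
$p \in M$.  The following are equivalent.
\begin{enumerate}[(i)]
\item $M$ does not have the modulus uniqueness property at $p$.
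\item Some nonconstant meromorphic germ at $p$ is real-valued on $M$.
\item $(M,p) \subset \overline{H^*}$ for a Levi-flat hypervariety $H$.
\item $(M,p) \subset H$ for an irreducible germ $H$ of a Levi-flat
hypervariety at $p$.
\end{enumerate}
Furthermore, the function in (ii) can be chosen holomorphic if and only if
the germ in (iv) can be chosen not to be Segre-degenerate.
\end{thm}

Here $H$ is \emph{Segre-degenerate} at $p$ if $r(z,\bar p)\equiv 0$, where
$r$ generates the ideal of $(H,p)$.  Condition (iv) allows $M$ to lie in the
singular set of $H$, or even in the part of $H$ of lower dimension.  In the
algebraic case the answer does not depend on the point, whatever the
codimension.

\begin{cor} \label{cor:alg}
If $M$ is real-algebraic and nowhere minimal, then (i)--(iv) hold at every
point of $M$.
\end{cor}

Almost minimality, on the other hand, is strictly stronger than modulus
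uniqueness.  In Proposition~\ref{prop:suzuki} we separate the two by a
submanifold of codimension two in $\C^3$.

The same points cause difficulty in the study of $\hol(M,p)$, the real Lie
algebra of germs at $p$ of holomorphic vector fields whose real part is
tangent to $M$.  Recall that $M$ is \emph{holomorphically nondegenerate} if
no nonzero germ of a holomorphic vector field is itself tangent to $M$.
Stanton~\cite{Stanton} proved that for a hypersurface this is equivalent to
$\dim \hol(M,p)<\infty$.  Baouendi, Ebenfelt, and Rothschild~\cite{BER98}
extended the equivalence to generic submanifolds that are minimal somewhere.
They also showed that the dimension is always infinite when $M$ is
holomorphically degenerate, and that it is $0$ or $\infty$ on a dense open
set when $M$ is nowhere minimal.  Lebl~\cite{Lebl07} proved finiteness at
almost minimal points of a holomorphically nondegenerate submanifold.  We
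obtain the following.

\begin{thm} \label{thm:hol}
Let $M \subset \C^N$ be a holomorphically nondegenerate real-analytic generic
submanifold and let $p \in M$.
\begin{enumerate}[(a)]
\item If $M$ has the modulus uniqueness property at $p$, then
$\dim\hol(M,p)<\infty$.
\item Suppose that some CR orbit has codimension at most one in $M$.  Then
$\dim\hol(M,p)=\infty$ if and only if $\hol(M,p)\neq 0$ and some nonconstant
holomorphic germ at $p$ is real-valued on $M$.
\end{enumerate}
\end{thm}

The hypothesis of (b) is automatic in codimension two when $N\geq 3$.
Otherwise $M$ would be locally equivalent to $\C^{N-2}\times\R^2$, which is
holomorphically degenerate.  The hypothesis cannot be dropped in general,
see Proposition~\ref{prop:nagata}.

The closest earlier results on first integrals concern the hypervariety $H$
itself.  Cerveau and Lins Neto~\cite{CLN} produced a meromorphic first
integral when the Levi-foliation is induced by a singular holomorphic
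foliation, and Brunella~\cite{Brunella12} gave a geometric proof.  Such a
foliation need not exist~\cite{Brunella07}.  Shafikov and Sukhov~\cite{SS}
obtained multiple-valued first integrals when $H$ is algebraic or
nondicritical.  We use none of these theorems, and we make no assumption on
the singularity of $H$.

The proof rests on the fact, going back to Diederich and
Forn\ae ss~\cite{DF} and exploited by Burns and Gong~\cite{BG}, that the
leaves of $H$ are components of Segre varieties.  We first find first
integrals $h$ of the CR orbits at points close to $p$.  This step is a
complexified version of an argument of Lebl~\cite{Lebl07,Lebl13}.  The
functions $h$ need not continue to $p$.  However, the hypersurfaces
$\{h(x)=h(z)\}$ all lie in one complex hypersurface defined near $(p,p)$,
and we read off a first integral at $p$ from its equation.

\section{CR submanifolds and first integrals}

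We refer to \cite{BERbook} for the standard facts of CR geometry used below.
From now on $p=0$, and $n$ is the CR dimension of $M$.  For a holomorphic
function $f$ we put $\bar f(\zeta)=\overline{f(\bar\zeta)}$.

Let $\rho_l(z,\bar z)=0$ be defining equations of $M$, and let
\[
\sM=\{(z,\zeta) : \rho_l(z,\zeta)=0 \text{ for all } l\}
\]
be the complexification near the origin.  It is a complex manifold of
dimension $N+n$.  As $M$ is generic, the projections $\pi(z,\zeta)=z$ and
$\pi'(z,\zeta)=\zeta$ are submersions on $\sM$.  The map
$z\mapsto(z,\bar z)$ embeds $M$ in $\sM$ as a maximally totally real
submanifold.  Fix holomorphic vector fields $L_1,\ldots,L_n$ spanning
$\ker d\pi'$ and $L_{n+1},\ldots,L_{2n}$ spanning $\ker d\pi$.  We shrink
$\sM$ so that it is a polydisc in coordinates $(z,\tau)\in\C^N\times\C^n$,
and write $\zeta=\zeta(z,\tau)$.

\begin{defn}
A meromorphic function on an open subset of $\sM$ is a \emph{first integral}
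if it is annihilated by $L_1,\ldots,L_{2n}$.  We denote by $\sK$ the field of
meromorphic germs on $\sM$ at $0$, and by $\sF\subset\sK$ the subfield of
first integrals.
\end{defn}

A meromorphic germ $a/b$ on $\C^N$ is real-valued on $M$ if it is so where
$b\neq0$.  That set is dense in $M$ because $M$ is generic.

\begin{lemma} \label{lemma:equiv}
Each of the conditions (i) and (ii) of Theorem~\ref{mainthm} is equivalent to
$\sF\neq\C$.  The function in (ii) can be chosen holomorphic if and only if
$\sF$ has a nonconstant holomorphic element.
\end{lemma}

\begin{proof}
If $\abs f=\abs g$ on $M$ and $f/g$ is nonconstant, then $i(f-g)/(f+g)$ is
nonconstant and real on $M$.  If $a/b$ is nonconstant and real on $M$, then
$a+ib$ and $a-ib$ are not proportional and have the same modulus on $M$.  So
(i) and (ii) are equivalent.

If $f$ is real on $M$, then $f\circ\pi=\bar f\circ\pi'$ on $\sM$, and this
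function is a first integral.  Conversely, let $F\in\sF$ be nonconstant.
It is independent of $\tau$.  Restricting it to a slice $\{\tau=\tau_0\}$ on
which its denominator is not identically zero, we get $F=f\circ\pi$ for a
meromorphic germ $f$.  In the same way $F=\bar g\circ\pi'$.  Hence $f$ and
$g$ take conjugate values on $M$.  The functions $f+g$ and $i(f-g)$ are real
on $M$, and they are not both constant.  Both constructions preserve
holomorphy.
\end{proof}

We shall repeatedly use the following consequence of the fact that relatively
prime holomorphic germs remain relatively prime at nearby points.

\begin{lemma} \label{lemma:divides}
Let $g$ and $\varphi$ be holomorphic germs at $0\in\C^k$, with $g$
irreducible.  Suppose that both vanish on germs of complex hypersurfaces
$\Gamma_\nu$ based at points tending to $0$.  Then $g$ divides $\varphi$.
\end{lemma}

\section{Segre varieties of a Levi-flat hypervariety}

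Let $H$ be an irreducible germ of a Levi-flat hypervariety at $0$.  Its ideal
is generated by a real germ $r(z,\bar z)$ whose complexification $r(x,\zeta)$
is irreducible, and every real-analytic germ that vanishes on $H^*$ is a
multiple of $r$; see Burns and Gong~\cite{BG}.  On a small polydisc $U$
centered at $0$ define
\[
\sH=\{(x,\zeta)\in U\times U : r(x,\zeta)=0\}, \qquad
Q_\zeta=\{x\in U: r(x,\zeta)=0\}.
\]
The sets $Q_\zeta$ are the Segre varieties of $H$.  The form
$\partial r\wedge\bar\partial r\wedge\partial\bar\partial r$ vanishes at the
points of $H^*$, so its coefficients are multiples of $r$.  If $U$ is small,
it follows that
\begin{equation} \label{eq:flat}
d_xr\wedge d_\zeta r\wedge d_xd_\zeta r=0
\qquad\text{at every point of $\sH$.}
\end{equation}

Let $\Sigma\subset\sH$ be the subvariety where $d_xr=0$ or $d_\zeta r=0$.
If $r$ divided all of its $x$-derivatives, it would be a unit times
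$r(0,\zeta)$, and $H$ would have dimension $2N-2$.  The same applies to the
$\zeta$-derivatives.  Since $r$ is irreducible, we may therefore assume that
$\dim\Sigma\leq 2N-2$.

We call $\zeta\in U$ \emph{good} if the fiber
$\Sigma_\zeta=\{x:(x,\zeta)\in\Sigma\}$ has dimension less than $N-1$.
Almost every $\zeta$ is good.  Indeed, $\Sigma$ is a countable union of
manifolds, and a common regular value of their projections to the
$\zeta$-space is good.

\begin{lemma} \label{lemma:oneparam}
Write $x=(x',x_N)$.  Suppose that near a point $(x'_*,t_*,\zeta_0)$ of
$\sH\setminus\Sigma$ the variety $\sH$ is a graph $x_N=\Phi(x',\zeta)$, and
put $t(\zeta)=\Phi(x'_*,\zeta)$.  Then $t$ is a submersion, and near
$(x'_*,\zeta_0)$ the function $\Phi$ depends only on $x'$ and $t(\zeta)$.
\end{lemma}

\begin{proof}
As the point is not in $\Sigma$, we have $d_\zeta\Phi\neq0$, and $r$ is a
unit times $x_N-\Phi$.  Condition \eqref{eq:flat} is not affected by the
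unit.  Applying it to $x_N-\Phi$ and collecting the terms that contain
$dx_N\wedge dx_j$, we get
\[
d_\zeta\Phi\wedge\frac{\partial}{\partial x_j}\,d_\zeta\Phi=0,
\qquad j<N.
\]
So the line spanned by $d_\zeta\Phi$ is independent of $x'$, and it is
spanned by $dt$.  Hence $\Phi(x',\cdot)$ is constant on the level sets of $t$.
\end{proof}

\section{First integrals at nearby points}

Suppose now that $(M,0)\subset H$, so that $\sM\subset\sH$ after shrinking
$\sM$.  As in \cite{Lebl07,Lebl13}, we parametrize the leaves by the Segre
varieties along a transverse curve.  Working on $\sH$ rather than on $H$
lets us treat the case where $M$ is not contained in $\overline{H^*}$.

\begin{lemma} \label{lemma:local}
Arbitrarily close to $0$ there exist a point $m_1=(z_1,\zeta_1)\in\sM$ and a
germ at $z_1$ of a holomorphic function $h$ with $dh\neq0$, such that
\begin{enumerate}[(a)]
\item $h\circ\pi$ is a first integral near $m_1$, and
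\item $r(x,\zeta)=0$ whenever $(z,\zeta)\in\sM$ is near $m_1$, $x$ is near
$z_1$, and $h(x)=h(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi'$ is a submersion, we can take $m_0=(z_0,\zeta_0)\in\sM$ as close
to $0$ as we wish with $\zeta_0$ good.  Then $r(\cdot,\zeta_0)$ is not
identically zero and has no multiple factors.  After a linear change of the
variable $x$, the Weierstrass preparation theorem gives a polydisc
$\Delta=\Delta'\times\Delta_N$ about $z_0$ such that, for $\zeta$ near
$\zeta_0$, the function $r$ is a unit times a monic polynomial $P(x,\zeta)$ in
$x_N$ with all roots in $\Delta_N$.

Choose $x'_*\in\Delta'$ outside the discriminant set of $P(\cdot,\zeta_0)$ and
outside the projection of $\Sigma_{\zeta_0}\cap\Delta$.  The roots
$t_1(\zeta),\ldots,t_e(\zeta)$ of $P(x'_*,\cdot,\zeta)$ are simple and
holomorphic near $\zeta_0$.  By Lemma~\ref{lemma:oneparam}, each $t_a$ is a
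submersion, and the germ of $Q_\zeta$ at $(x'_*,t_a(\zeta))$ depends only on
the value $t_a(\zeta)$.  Pick a holomorphic curve $\gamma_a$ through $\zeta_0$
with $t_a(\gamma_a(t))=t$.  Let $W_a(t)$ be the irreducible component of
$Q_{\gamma_a(t)}\cap\Delta$ through the smooth point $(x'_*,t)$.  Every
irreducible component of $Q_\zeta\cap\Delta$ projects onto $\Delta'$, so it
contains one of the points $(x'_*,t_a(\zeta))$, and it is determined by its
germ there.  Therefore
\begin{equation} \label{eq:decomp}
Q_\zeta\cap\Delta=\bigcup_{a=1}^e W_a\bigl(t_a(\zeta)\bigr)
\qquad\text{for $\zeta$ near $\zeta_0$.}
\end{equation}

If $(z,\zeta)\in\sM$, then $z\in Q_\zeta$.  So the finitely many sets
\[
E_a=\bigl\{(z,\zeta)\in\sM : z\in W_a(t_a(\zeta))\bigr\}
\]
cover a neighborhood of $m_0$.  One of them is dense in a nonempty open set
$\Omega\subset\sM$ close to $m_0$.  Fix this $a$ and let
$F(x,t)=P(x,\gamma_a(t))$.  By continuity,
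\begin{equation} \label{eq:F}
F\bigl(z,t_a(\zeta)\bigr)=0 \qquad\text{on $\Omega$.}
\end{equation}

The set $\{F=\partial F/\partial x_N=0\}$ has dimension at most $N-1$, as the
roots over $x'_*$ are simple.  Its projection to the $x$-space has measure
zero.  The rest of $\{F=0\}$ is a manifold, whose projection to the $x$-space
is critical exactly where $\partial F/\partial t=0$.  By Sard's theorem, for
almost every $x$ both $\partial F/\partial x_N$ and $\partial F/\partial t$
are nonzero at all zeros of $F(x,\cdot)$.  Choose
$m_1=(z_1,\zeta_1)\in\Omega$ such that $z_1$ has this property.  Near
$(z_1,t_a(\zeta_1))$ the set $\{F=0\}$ is then a graph $t=h(x)$ with
$dh\neq 0$.  We restrict $h$ to a neighborhood of $z_1$ in which it is a
coordinate with connected level sets.

By \eqref{eq:F} we have $h\circ\pi=t_a\circ\pi'$ near $m_1$, which proves
(a).  Let $(z,\zeta)\in E_a$ be near $m_1$, and put $t=h(z)=t_a(\zeta)$.  The
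hypersurface $W_a(t)$ passes through $z$ and lies in $\{F(\cdot,t)=0\}$.
Near $z_1$ the latter set is the connected manifold $\{h=t\}$.  Thus
$\{h=t\}\subset W_a(t)\subset Q_\zeta$ by \eqref{eq:decomp}.  This is (b) for
the points of $E_a$, and the general case follows by density.
\end{proof}

\section{First integrals at the singular point}

We now pass from the nearby points to the origin.  The two cases in the proof
correspond to the nondicritical and dicritical cases of \cite{CLN,SS}; see
\cite{PSS} for the relation between dicritical and Segre-degenerate points.

\begin{prop} \label{prop:key}
Suppose that $(M,0)$ lies in an irreducible germ $H$ of a Levi-flat
hypervariety.  Then $\sF\neq\C$.  If $H$ is not Segre-degenerate, then $\sF$
has a nonconstant holomorphic element.
\end{prop}

\begin{proof}
The function $r(x,\zeta(z,\tau))$ is not identically zero, because $\pi'$ is
a submersion.  Fix $\tau_0$ such that
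\[
R(x,z)=r\bigl(x,\zeta(z,\tau_0)\bigr)
\]
is not identically zero.  If $H$ is not Segre-degenerate we take $\tau_0=0$,
so that $R(x,0)\not\equiv0$.

Lemma~\ref{lemma:local} gives points $m_\nu\to0$ of $\sM$, with coordinates
$(z_\nu,\tau_\nu)$, and functions $h_\nu$.  Let $\Gamma_\nu$ be the germ at
$(z_\nu,z_\nu)$ of the smooth hypersurface
$\{(x,z):h_\nu(x)=h_\nu(z)\}$.  For $(x,z)\in\Gamma_\nu$ the function
$\tau\mapsto r(x,\zeta(z,\tau))$ vanishes near $\tau_\nu$, hence identically.
So $R$ vanishes on every $\Gamma_\nu$.  After passing to a subsequence, one
irreducible factor $g(x,z)$ of the germ of $R$ at the origin vanishes on
every $\Gamma_\nu$.

We record three properties of $g$.  First, $\Gamma_\nu$ contains the germ of
the diagonal, so $g(x,x)\equiv0$.  In particular,
\begin{equation} \label{eq:moves}
\text{$g$ is not a unit times a function of $x$ alone.}
\end{equation}
Second, $\Gamma_\nu$ is symmetric in $x$ and $z$.  By
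Lemma~\ref{lemma:divides} and irreducibility,
\begin{equation} \label{eq:symm}
\text{$g(z,x)$ is a unit times $g(x,z)$.}
\end{equation}
Third, consider the irreducible germ $G(x,m)=g(x,\pi(m))$ on
$\C^N\times\sM$, and let the $L_j$ act in the variable $m$.  By
Lemma~\ref{lemma:local}(a), they are tangent to the hypersurface
$\{h_\nu(x)=h_\nu(\pi(m))\}$ near $(z_\nu,m_\nu)$.  So $L_jG$ vanishes there
together with $G$, and Lemma~\ref{lemma:divides} gives holomorphic germs
$c_j$ with
\begin{equation} \label{eq:inv}
L_jG=c_jG, \qquad j=1,\ldots,2n.
\end{equation}

\emph{Case 1: $g(x,0)\not\equiv0$.}  This is always the case when $H$ is not
Segre-degenerate.  After a linear change of $x$, write $G=uP$, where $u$ is a
unit and $P(x,m)$ is a Weierstrass polynomial in $x_N$.  By \eqref{eq:inv},
$L_jP$ is a multiple of $P$.  It is also a polynomial in $x_N$ of smaller
degree, because $P$ is monic.  Uniqueness in the Weierstrass division theorem
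gives $L_jP=0$.  The Taylor coefficients of $P$ with respect to $x$ are
therefore holomorphic first integrals.  By \eqref{eq:moves} they are not all
constant.

\emph{Case 2: $g(x,0)\equiv0$.}  By \eqref{eq:symm} we have
$g(0,z)\equiv0$.  Thus $G$, regarded as an element of the ring $\sK[[x]]$ of
formal power series over the field $\sK$, is nonzero and is not a unit.
Choose a vector in $\C^N$ on which the lowest order homogeneous part of $G$
does not vanish, and make it the direction of the $x_N$-axis.  The formal
preparation theorem over $\sK$ gives $G=uP$, with $u$ a unit of $\sK[[x]]$ and
$P\in\sK[[x']][x_N]$ a Weierstrass polynomial of positive degree.  The $L_j$
act on $\sK[[x]]$ coefficientwise as derivations.  Exactly as in Case~1,
\eqref{eq:inv} implies $L_jP=0$.  So $P\in\sF[[x]]$.

Suppose for contradiction that $\sF=\C$.  Expand
$G=\sum_\beta G_\beta(x)m^\beta$ in coordinates on $\sM$.  The map that takes
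a holomorphic germ on $\sM$ to its coefficient of $m^\beta$ extends to a
$\C$-linear map $\sK\to\C$.  Apply it to each coefficient of the identity
$G=uP$.  As $P\in\C[[x]]$, we find that $P$ divides $G_\beta$ in $\C[[x]]$.
The dimension of a local ring is unchanged by completion, so the common zero
set of the germs $G_\beta$ contains an irreducible hypersurface germ
$\{\varphi(x)=0\}$.  All $G_\beta$ are holomorphic on one polydisc, and hence
they vanish on one irreducible representative of that germ.  It follows that
the irreducible germ $\varphi(x)$ divides $g$.  As $g$ is irreducible, this
contradicts \eqref{eq:moves}.
\end{proof}

\section{Infinitesimal CR automorphisms}

In this section $M$ is holomorphically nondegenerate.  We identify a vector
field $\sum a_j(z)\,\partial/\partial z_j$ with the vector
$a\circ\pi\in\sK^N$, which we also denote by $a$.  We write $L^I$ for an
arbitrary word in $L_1,\ldots,L_{2n}$, the empty word included.

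We need the usual Wronskian criterion: \emph{vectors
$a^1,\ldots,a^s\in\sK^N$ are linearly independent over $\sF$ if and only if
the matrix with columns $(L^Ia^i)_I$ has rank $s$ over $\sK$.}  A relation
over $\sF$ clearly lies in the kernel of this matrix.  Conversely, the kernel
is stable under the $L_j$.  If it is nonzero, take a nonzero element with the
fewest nonzero entries, one of them equal to $1$.  It is annihilated by every
$L_j$, and so it is a relation over $\sF$.

The next lemma is proved by the jet propagation method of \cite{BER98}.

\begin{lemma} \label{lemma:rank}
The span of $\hol(M,0)$ over $\sF$ is finite dimensional.
\end{lemma}

\begin{proof}
There is an integer $k$ such that $M$ is $k$-nondegenerate on a dense open
set, see \cite{BERbook}.  That is, for $q$ in this set, the vectors obtained
by applying words of length at most $k$ in $L_{n+1},\ldots,L_{2n}$ to the
gradients $\partial\rho_l/\partial z$ span $\C^N$ at $(q,\bar q)$.

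Let $a\in\hol(M,q)$.  On $\sM$ near $(q,\bar q)$ we have
\[
\frac{\partial\rho_l}{\partial z}\cdot a(z)+
\frac{\partial\rho_l}{\partial\zeta}\cdot\bar a(\zeta)=0 .
\]
The above words treat $a(z)$ as a constant.  Applying them and using
Cramer's rule, we express $a(z)$ as a linear combination, with holomorphic
coefficients, of the derivatives of $\bar a(\zeta)$ of order at most $k$.  The
conjugate identity holds as well.  Hence at every $(z,\zeta)\in\sM$ near
$(q,\bar q)$ the orders of vanishing $\ord_za$ and $\ord_\zeta\bar a$ differ
by at most $k$.  Along an integral curve of an $L_j$ one of $z$ and $\zeta$
is fixed, so the minimum of the two orders drops by at most $k$.

Let $O$ be the local Nagano leaf of the fields $L_j$ through $(q,\bar q)$.
The points reached from $(q,\bar q)$ along at most $\dim O\leq N+n$ successive
short integral curves fill a set with nonempty interior in $O$.  Indeed, the
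$L_j$ cannot all be tangent to a submanifold of $O$ of lower dimension, so
each further curve can be chosen to add a dimension.  Therefore, if
$\ord_qa>k(N+n)$, then $a$ vanishes on $O$, and $L^Ia(q,\bar q)=0$ for all
$I$.

Let $D$ be the real dimension of the space of jets of order $k(N+n)$ of
holomorphic vector fields at a point.  Take $a^0,\ldots,a^D\in\hol(M,0)$.  For
each $q$ as above near $0$, a nontrivial real combination of the $a^i$
vanishes at $q$ to order greater than $k(N+n)$.  So all minors of size $D+1$
of the matrix $(L^Ia^i)$ vanish at $(q,\bar q)$.  They then vanish on $M$, and
hence on $\sM$.  By the Wronskian criterion the $a^i$ are dependent over
$\sF$.
\end{proof}

\begin{lemma} \label{lemma:poles}
Suppose that some CR orbit has codimension at most one in $M$, and that every
holomorphic element of $\sF$ is constant.  Let $\delta\not\equiv0$ be a
holomorphic germ on $\sM$.  Then the complex vector space
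$V=\{f\in\sF:\delta f\text{ is holomorphic}\}$ is finite dimensional.
\end{lemma}

\begin{proof}
We may assume that $\sF$ has a nonconstant element $f_0=A/B$, with $A$ and
$B$ relatively prime.  Neither $f_0$ nor $1/f_0$ is holomorphic, so
$A(0)=B(0)=0$.  On a dense open subset of $\sM$, the $L_j$ and their brackets
span a subspace of codimension at most one.  Hence $df\wedge df_0=0$ for every
$f\in\sF$.

Let $Z$ be the union of the zero sets of $B\delta$ and of $B\,dA-A\,dB$.  The
hypersurface germs $\{A=cB\}$, $c\in\C$, have pairwise no component in
common.  So for all but finitely many $c$ we can choose a component $Y_c$ of
$\{A=cB\}$ that is not contained in $Z$, and a holomorphic arc $\gamma_c$ in
$Y_c$ with $\gamma_c(0)=0$ that is not contained in $Z$.  As $\C$ is
uncountable, there is an integer $\mu$ such that
$\ord_0(\delta\circ\gamma_c)=\mu$ for infinitely many $c$.

Suppose that $f\in V$ and $\ord_0(\delta f)>\mu$.  For each of those $c$, the
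function $f$ tends to $0$ along $\gamma_c$.  It is also constant on
$Y_c\setminus Z$, since $df\wedge df_0=0$ and $Y_c$ is irreducible.  Thus
$\delta f$ vanishes on infinitely many distinct hypersurface germs, and $f=0$.
The map that sends $f\in V$ to the $\mu$-jet of $\delta f$ is therefore
injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
Under the hypothesis of (a) we have $\sF=\C$ by Lemma~\ref{lemma:equiv}, and
Lemma~\ref{lemma:rank} gives the conclusion.

We turn to (b).  If $X\in\hol(M,0)$ is nonzero and $h$ is a nonconstant
holomorphic germ that is real on $M$, then the fields $h^jX$, $j\geq0$, are
linearly independent elements of $\hol(M,0)$.  Suppose instead that there is
no such $h$.  By Lemma~\ref{lemma:rank}, we can choose
$a^1,\ldots,a^s\in\hol(M,0)$ that form a basis of its span over $\sF$.  The
matrix $(L^Ia^i)$ has a nonzero minor $\delta$ of size $s$.  Write any
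$a\in\hol(M,0)$ as $\sum f_ia^i$ with $f_i\in\sF$.  Then
$L^Ia=\sum f_iL^Ia^i$ for all $I$, and Cramer's rule shows that each
$\delta f_i$ is holomorphic.  By Lemmas~\ref{lemma:equiv} and
\ref{lemma:poles}, the $f_i$ lie in a fixed finite dimensional space.
\end{proof}

\section{Examples}

Let $V_1,\ldots,V_n$ be polynomial holomorphic vector fields on $\C^d$ that
have real coefficients and vanish at $0$.  Write $\exp$ for the time one map
of a vector field.  Near the origin define
\begin{equation} \label{eq:model}
M=\Bigl\{\Bigl(z,\ \exp\bigl(i\textstyle\sum_j\abs{z_j}^2V_j\bigr)(u)\Bigr):
z\in\C^n,\ u\in\R^d\Bigr\}.
\end{equation}
This is a generic submanifold of codimension $d$.  The example in the
introduction, taken from \cite{Lebl07}, arises from one diagonal linear
field.  If $(\chi,\omega)$ are the variables conjugate to $(z,w)$, then
$\sM$ is given by $w=\exp\bigl(2i\sum z_j\chi_jV_j\bigr)(\omega)$.  A function
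$f(z,w)$ that is real on $M$ therefore satisfies
\begin{equation} \label{eq:modelreal}
f\Bigl(z,\exp\bigl(2i\textstyle\sum_jz_j\chi_jV_j\bigr)(\omega)\Bigr)
=\bar f(\chi,\omega).
\end{equation}

Our first example uses a foliation found by Suzuki~\cite{Suzuki}.  We include
proofs of the two properties of it that we need.

\begin{prop} \label{prop:suzuki}
There is a real-analytic generic submanifold of codimension two in $\C^3$
that has the modulus uniqueness property at $0$ and is not almost minimal at
$0$.
\end{prop}

\begin{proof}
In \eqref{eq:model} take $n=1$, $w=(x,y)$, and
\[
V=(2xy^2+xy-x^2)\frac{\partial}{\partial x}
+(y^3+y^2-xy)\frac{\partial}{\partial y}.
\]
Let $\sigma$ be the blow-up of $0\in\C^2$, with exceptional curve $E$.  In the
chart $y=tx$ the lifted foliation has the first integral
$\Psi=te^{-t-t^2x}$, which is a submersion along $E=\{x=0\}$.  In the chart
$x=sy$ it is defined by $(s-y-1)\,ds+s\,dy$.  So the lifted foliation is
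nonsingular along $E$, and $E$ is not a leaf.

Suppose that $f$ is meromorphic, nonconstant, and real on $M$.
Differentiating \eqref{eq:modelreal} in $z$ gives
$\partial f/\partial z+2i\chi Vf=0$, where $(z,w,\chi)$ are independent
variables.  Thus $f=f(w)$ and $Vf=0$.  Since $E$ is not a leaf,
$f\circ\sigma$ restricts to a nonconstant rational function $S(t)$ on $E$.
Near $(x,t)=(0,1)$, the function $f\circ\sigma$ is a meromorphic function of
$\Psi$.  Now $te^{-t}$ has a nondegenerate critical point at $t=1$.  Let
$\iota$ be the nontrivial local involution that preserves it.  Then
$S\circ\iota=S$, so $\iota$ is algebraic.  But $e^{\iota(t)-t}=\iota(t)/t$,
and the exponential of a nonconstant algebraic function is not algebraic.
This contradiction and Lemma~\ref{lemma:equiv} prove modulus uniqueness.

The $(1,0)$ vector field $\partial/\partial z+2i\bar zV$ is tangent to $M$.
So each local CR orbit lies in the product of $\C$ with $\{0\}$ or with a
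local leaf of $V$.  It remains to find a ball $B\subset\C^2$ about $0$ in
which every local leaf lies in a closed complex curve.

At $e\in E$ choose a submersion $h_e$ that defines the foliation, with
$h_e(e)=0$.  Choose a small bidisc $D\times D'$ about $e$, in which
$E=D\times\{0\}$, and $\epsilon>0$, such that $\abs{h_e}>\epsilon$ on
$\partial D\times\overline{D'}$.  Finitely many of the sets
$\{\abs{h_e}<\epsilon\}\cap(D\times D')$ cover $E$.  Take $B$ so small that
they cover $\sigma^{-1}(B)$, and that $\sigma^{-1}(B)$ misses the
corresponding compact sets $\overline D\times\partial D'$.  For
$\abs c<\epsilon$, the curves $\{h_e=c\}\cap(D\times D')$ are then closed in
$\sigma^{-1}(B)$.  Their images under the proper map $\sigma$ are the required
curves.
\end{proof}

The second example uses Nagata's work~\cite{Nagata} on Hilbert's fourteenth
problem.  We borrow his group, and we need his theorem: \emph{let
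$p_1,\ldots,p_{16}$ be points of the projective plane with algebraically
independent coordinates.  If a nonzero form of degree $e$ vanishes to order at
least $k\geq1$ at each $p_i$, then $e>4k$.}

\begin{prop} \label{prop:nagata}
There is a holomorphically nondegenerate real-analytic generic submanifold
$M\subset\C^{62}$ of codimension $33$ such that $\dim\hol(M,0)=\infty$,
although every holomorphic germ at $0$ that is real on $M$ is constant.
\end{prop}

\begin{proof}
Choose $p_1,\ldots,p_{16}\in\R^3$ with algebraically independent coordinates.
Let $w=(x,y,v)\in\C^{16}\times\C^{16}\times\C$.  Let $\Lambda$ be the linear
group generated by the maps
\[
y_i\mapsto y_i+b_ix_i, \qquad \textstyle\sum b_ip_i=0,
\]
and
\[
x_i\mapsto t_ix_i,\quad y_i\mapsto st_iy_i,\quad
v\mapsto st_1\cdots t_{16}\,v, \qquad s^4(t_1\cdots t_{16})^3=1.
\]
It is connected, of dimension $13+16=29$.  Let $V_1,\ldots,V_{29}$ be a basis
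of its Lie algebra with real coefficients, and define $M$ by
\eqref{eq:model}.  Then $M$ has equations
$\Im w=\sum\abs{z_j}^2V_j(\Re w)+O(\abs z^4)$.  It is Levi-nondegenerate at
$(0,u)$ whenever all $V_j(u)\neq0$, so it is holomorphically nondegenerate.

Put $\xi=\sum p_iy_i/x_i\in\C^3$.  A polynomial invariant under the first
family of maps is a sum of polynomials of the form
\begin{equation} \label{eq:nag}
F(\xi)\,x_1^{n_1}\cdots x_{16}^{n_{16}}\,v^j,
\end{equation}
with $F$ a nonzero form of degree $e$, and with distinct tuples $(e,n,j)$.
The order of the pole of $F(\xi)$ along $\{x_i=0\}$ is $e$ minus the
multiplicity of $F$ at $p_i$.  So \eqref{eq:nag} is a polynomial exactly when
$j\geq 0$ and $F$ vanishes to order at least $e-n_i$ at each $p_i$.  It is
invariant under the second family exactly when $e+j=4k$ and $n_i+j=3k$ for an
integer $k$.  In that case $e-n_i=k$ and $0\leq e\leq4k$, so Nagata's theorem
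forces $k=e=j=n_i=0$.  Thus $\Lambda$ has no nonconstant invariant polynomial.

Let $f$ be holomorphic and real on $M$.  Setting $\chi=0$ in
\eqref{eq:modelreal} shows that $f$ is independent of $z$.  The same equation
then gives $V_jf=0$ for all $j$.  The homogeneous parts of $f$ are invariant
polynomials, so $f$ is constant.

For each $k\geq1$ we have
$\binom{4k+3}{2}-16\binom{k+1}{2}=2k+3>0$.  Hence there is a nonzero real
form $F_k$ of degree $4k+1$ vanishing to order at least $k$ at every $p_i$.
The polynomial vector fields
\[
F_k(\xi)\,(x_1\cdots x_{16})^{3k+1}\frac{\partial}{\partial v}
\]
have real coefficients and distinct degrees, and they commute with $\Lambda$.
Their real flows therefore preserve $M$, and they are linearly independent
elements of $\hol(M,0)$.
\end{proof}

\section{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{lemma:equiv}, (i) and (ii) are equivalent.

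Assume (ii), with the function $f=a/b$.  The ideal of $(M,0)$ is prime, so
some irreducible real factor $r$ of $\Im(a\bar b)$ vanishes on $M$.  Let
$H=\{r=0\}$, and let $Z$ be the proper complex subvariety where $b=0$ or
$b\,da-a\,db=0$.  Outside $Z$, the zero set of $\Im(a\bar b)$ is the smooth
Levi-flat hypersurface $\{\Im f=0\}$, along which the differential of
$\Im(a\bar b)$ is nonzero.  So $H$ coincides with that hypersurface near each
point of $H\setminus Z$.  The set $Z$ is nowhere dense both in $M$ and in
$H^*$.  Hence $H$ is a Levi-flat hypervariety and
$(M,0)\subset\overline{H^*}$.  This is (iii).

Assume (iii).  Near $0$ the set $\overline{H^*}$ lies in the union of the
irreducible components of $(H,0)$ of dimension $2N-1$, and each of these is
Levi-flat.  The irreducible germ $(M,0)$ lies in one of them, which gives
(iv).

Finally, (iv) implies (ii) by Proposition~\ref{prop:key} and
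Lemma~\ref{lemma:equiv}, with a holomorphic function when $H$ is not
Segre-degenerate.  Conversely, suppose that $f$ in (ii) is holomorphic, and
normalize it by $f(0)=0$.  The hypervariety constructed above then lies in
$\{\Im f=0\}$, and so does the germ in (iv) obtained from it.  A generator $r$
of the ideal of that germ divides $\Im f$.  Thus $r(z,0)$ divides $f(z)$ and
is not identically zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
We use the following result of Baouendi, Ebenfelt, and
Rothschild~\cite{BER96}.  If $M$ is real-algebraic and nowhere minimal, then
near each point $q$ of a dense open subset of $M$ there is a nonconstant
algebraic holomorphic function $h$ that is real on $M$.

Take such a $q$ with $(q,\bar q)\in\sM$.  Then $h\circ\pi$ is a first integral
near $(q,\bar q)$, and it is algebraic over the field of meromorphic functions
on the connected manifold $\sM$.  Let $T^e+c_1T^{e-1}+\cdots+c_e$ be its
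minimal polynomial over that field.  Applying $L_j$ shows that $h\circ\pi$ is
also a root of $(L_jc_1)T^{e-1}+\cdots+L_jc_e$.  By minimality, every $c_i$ is
a first integral on $\sM$.  As $h$ is not constant, the $c_i$ are not all
constant.  So $\sF\neq\C$, and Lemma~\ref{lemma:equiv} and
Theorem~\ref{mainthm} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BER96}
M.~S. Baouendi, P. Ebenfelt, and L.~P. Rothschild,
\emph{Algebraicity of holomorphic mappings between real algebraic sets in
$\C^n$}, Acta Math. \textbf{177} (1996), 225--273.

\bibitem{BER98}
M.~S. Baouendi, P. Ebenfelt, and L.~P. Rothschild,
\emph{CR automorphisms of real analytic manifolds in complex space},
Comm. Anal. Geom. \textbf{6} (1998), 291--315.

\bibitem{BERbook}
M.~S. Baouendi, P. Ebenfelt, and L.~P. Rothschild,
\emph{Real submanifolds in complex space and their mappings},
Princeton Mathematical Series 47, Princeton University Press, 1999.

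\bibitem{Brunella07}
M. Brunella,
\emph{Singular Levi-flat hypersurfaces and codimension one foliations},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 661--672.

\bibitem{Brunella12}
M. Brunella,
\emph{Some remarks on meromorphic first integrals},
Enseign. Math. (2) \textbf{58} (2012), 315--324.

\bibitem{BG}
D. Burns and X. Gong,
\emph{Singular Levi-flat real analytic hypersurfaces},
Amer. J. Math. \textbf{121} (1999), 23--53.

\bibitem{CLN}
D. Cerveau and A. Lins Neto,
\emph{Local Levi-flat hypersurfaces invariants by a codimension one
holomorphic foliation}, Amer. J. Math. \textbf{133} (2011), 677--716.

\bibitem{DF}
K. Diederich and J.~E. Forn\ae ss,
\emph{Pseudoconvex domains with real-analytic boundary},
Ann. of Math. (2) \textbf{107} (1978), 371--384.

\bibitem{Lebl07}
J. Lebl,
\emph{Nowhere minimal CR submanifolds and Levi-flat hypersurfaces},
J. Geom. Anal. \textbf{17} (2007), 321--341.

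\bibitem{Lebl13}
J. Lebl,
\emph{Singular set of a Levi-flat hypersurface is Levi-flat},
Math. Ann. \textbf{355} (2013), 1177--1199.

\bibitem{Nagata}
M. Nagata,
\emph{On the 14-th problem of Hilbert},
Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem{PSS}
S. Pinchuk, R. Shafikov, and A. Sukhov,
\emph{Dicritical singularities and laminar currents on Levi-flat
hypersurfaces}, Izv. Math. \textbf{81} (2017), 1030--1043.

\bibitem{SS}
R. Shafikov and A. Sukhov,
\emph{Germs of singular Levi-flat hypersurfaces and holomorphic foliations},
Comment. Math. Helv. \textbf{90} (2015), 479--502.

\bibitem{Stanton}
N.~K. Stanton,
\emph{Infinitesimal CR automorphisms of real hypersurfaces},
Amer. J. Math. \textbf{118} (1996), 209--233.

\bibitem{Suzuki}
M. Suzuki,
\emph{Sur les int\'egrales premi\`eres de certains feuilletages analytiques
complexes}, Fonctions de plusieurs variables complexes III, Lecture Notes in
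Math. 670, Springer, 1978, 53--79.

\end{thebibliography}

\end{document}
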